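\documentclass[onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Optimal Linear Conflict Checkable Codes via Interweaved Product Matrices, and Robust Conflict Decoding in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code is conflict checkable if a word stored across $n$ nodes must be a codeword whenever every two of its symbols are consistent with some codeword. Suppose any $k$ nodes determine the codeword, so that the dimension is at most $k$. Applebaum and Kachlon reached dimension almost $k$ with nonlinear codes and $(k+1)/2$ with linear codes, and gave evidence that nonlinearity is needed. For nodes that may lie about their conflicts, they gave a decoder that runs in quasipolynomial time. In this paper, we show for all $k<n$ that the largest dimension of a linear conflict checkable code is exactly $kn/(n+k-1)$, over every field with at least $n$ elements. The optimum is attained by interweaving two symmetric matrices, a form that also appears in cooperative regenerating codes. We then interweave three symmetric tensors and obtain codes of dimension at least $(k+2)/3$ that have a randomized polynomial-time decoder for up to $(n-k)/2$ lying nodes. The decoder rests on a polynomial-time algorithm for the vertex cover problem that previously took quasipolynomial time.
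\end{abstract}

\section{Introduction}\label{sec1}
A basic task in distributed storage and in secret sharing is to verify that the data held by $n$ nodes form a codeword. Suppose a file of $B$ symbols from $\mathbb{F}_q$ is encoded so that each node holds $\alpha$ symbols and any $k$ nodes determine the file. The ratio $B/\alpha$ is the \emph{dimension} of the code over the alphabet $\mathbb{F}_q^\alpha$, and the Singleton bound says that $B/\alpha\leq k$. Collecting all the data in one place is costly, and it is not allowed when the file is secret. Instead, each pair of nodes can announce a single bit, which tells whether their contents are consistent with some codeword or are in \emph{conflict}. Pairwise checks of this kind have been used in verifiable secret sharing (VSS) since \cite{BGW}.

Applebaum and Kachlon \cite{AK} made this setting into a coding problem. A code is \emph{conflict checkable} if every word without conflicts is a codeword. When conflicts do occur, a \emph{conflict decoder} reads the announced bits and discards a few nodes so that the remaining ones agree with a codeword. The decoder is \emph{robust} if it still works when some nodes lie. Robust decoding is the tool with which \cite{AK} improves the exponential-time two-round VSS and three-round multiparty computation protocols of \cite{AKP}.

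To our knowledge, the best known results are those of \cite{AK}, where the minimum distance is $n-k+1$ in our notation. First, there are nonlinear conflict checkable codes of dimension at least $k-0.01$. Second, symmetric bivariate polynomials give linear codes with
$$B/\alpha=(k+1)/2 .$$
This is optimal in a natural class of codes in which every $k$ or more pairwise consistent nodes already agree with a codeword. The robust decoder of these codes takes exponential time. Third, trivariate polynomials give codes with
$$B/\alpha=(k+2)/3$$
and a robust decoder that works up to half the distance in quasipolynomial time. Accordingly, the protocols of \cite{AK} run in polynomial time against fewer than $n/3.001$ corrupt parties, and in quasipolynomial time at the optimal threshold $n/3$. Two questions remain. How close to the Singleton bound can a linear conflict checkable code be? And can robust decoding up to half the distance be done in polynomial time?

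In this paper, we answer both questions. For all $1\leq k<n\leq q$, the largest dimension of an $\mathbb{F}_q$-linear conflict checkable code is
\begin{equation}\label{opt}
\frac{kn}{n+k-1}=k-\frac{k(k-1)}{n+k-1}.
\end{equation}
Thus linear codes exceed $(k+1)/2$ whenever $2\leq k\leq n-2$, and they come within $o(1)$ of the Singleton bound exactly when $k=o(\sqrt n)$. More generally, if every $m$ or more pairwise consistent nodes must agree with a codeword, where $k<m\leq n$, then the optimum is $km/(k+m-1)$. For the second question, we give explicit linear codes with a randomized polynomial-time decoder that handles any $t\leq(n-k)/2$ faulty nodes, of which any $b\leq t$ may lie. Their dimension is
\begin{equation}\label{tri}
\frac{k(D+2)}{D+2k}\geq\frac{k+2}{3},\qquad D=\max\{k,\;n-t-b-1\}.
\end{equation}

Both constructions resemble one of Zhang and Zhang \cite{ZZ}. In order to repair several failed nodes cooperatively, they let the two symmetric blocks of the product matrix code \cite{RSK} overlap in the message matrix. Here the interweaving serves another purpose. Symmetry is something that two nodes can test, and the vanishing of a column of the interweaved matrix is something that the nodes can test individually. These two kinds of test together give the optimal code. The upper bound and the decoding algorithm need separate arguments, both of which are based on counting.

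Section \ref{sec2} fixes the model and recalls a lemma on symmetric polynomials. Section \ref{sec3} interweaves two symmetric matrices to attain (\ref{opt}), and Section \ref{sec4} interweaves three symmetric tensors to attain (\ref{tri}). Section \ref{sec5} gives the decoder. Section \ref{sec6} shows that no linear code exceeds (\ref{opt}), and Section \ref{sec7} lists what remains open.

\section{Conflict checking and the product matrix framework}\label{sec2}
Write $[n]=\{1,\ldots,n\}$ and assume $1\leq k<n$ throughout. An $(n,k,\alpha,B)$ \emph{linear code} is a $B$-dimensional $\mathbb{F}_q$-subspace $\mathcal{C}\subseteq V_1\times\cdots\times V_n$, where each $V_i$ has dimension $\alpha$, such that any $k$ coordinates determine the codeword. Node $i$ holds an element of $V_i$. A choice of bases identifies all the $V_i$ with the alphabet $\mathbb{F}_q^\alpha$. For $i\neq j$, we say $x_i\in V_i$ and $x_j\in V_j$ are \emph{consistent} if some $c\in\mathcal{C}$ has $c_i=x_i$ and $c_j=x_j$. Otherwise they are in \emph{conflict}.

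\begin{definition}
The code $\mathcal{C}$ is $m$-checkable if for every $A\subseteq[n]$ with $|A|\geq m$, every pairwise consistent word $(x_i)_{i\in A}$ is the restriction of a codeword. It is conflict checkable if it is $n$-checkable.
\end{definition}

Next we describe decoding. At most $b$ nodes are \emph{liars}, and the other nodes are \emph{honest}. Each honest node $i$ holds an arbitrary $x_i\in V_i$. The decoder sees only a graph $G$ on $[n]$. Two honest nodes are adjacent in $G$ exactly when they are in conflict, while the pairs that contain a liar are joined arbitrarily.

\begin{definition}\label{defdec}
Let $0\leq b\leq t$. A $(t,b)$-decoder with error $\eta$ takes $G$ and returns either $\bot$ or a set $E\subseteq[n]$ with $|E|\leq t$, subject to the following.
\begin{enumerate}
\item Soundness: whenever it returns a set $E$, the honest nodes outside $E$ agree with a unique codeword.
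\item Completeness: if there is a codeword $c$ such that at least $n-t$ nodes are honest and agree with $c$, then with probability at least $1-\eta$ it returns a set $E$, and the codeword in 1) is $c$.
\end{enumerate}
\end{definition}

Robust decoding is the case $b=t$. Soundness is required however far the honest data are from the code. If $k+2t\leq n$, then every $(n-t-b)$-checkable code has a $(t,b)$-decoder, namely an exhaustive search for a vertex cover of $G$ of size at most $t$. This is why thresholds $m<n$ are of interest.

For the constructions, let $q\geq n$ and fix distinct $a_1,\ldots,a_n\in\mathbb{F}_q$. In the product matrix framework \cite{RSK}, node $i$ holds $(1,a_i,a_i^2,\ldots)M$ for a message matrix $M$. We identify $M=(M_{u,v})_{u,v\geq0}$ with the polynomial $M(x,y)=\sum M_{u,v}x^uy^v$, so that this row vector becomes $M(a_i,y)$. Let $\mathcal{S}_\ell(D)$ be the space of symmetric polynomials in $\ell$ variables with degree less than $D$ in each variable. It has dimension $\binom{D+\ell-1}{\ell}$, and $\mathcal{S}_2(D)$ is the space of symmetric $D\times D$ matrices. The next lemma says that symmetry can be tested by pairs of nodes. It is standard in VSS and underlies the polynomial codes of \cite{AK}. A proof is included in Appendix \ref{appA}.

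\begin{lemma}\label{glue}
Let $\ell\geq2$ and $A\subseteq[n]$ with $|A|\geq D$. Suppose the polynomials $f_i\in\mathcal{S}_{\ell-1}(D)$, $i\in A$, satisfy
$$f_i(a_j,z_3,\ldots,z_\ell)=f_j(a_i,z_3,\ldots,z_\ell)\quad\text{for all } i,j\in A .$$
Then there is an $S\in\mathcal{S}_\ell(D)$ with $S(a_i,\cdot)=f_i$ for all $i\in A$.
\end{lemma}

\section{$m$-checkable codes with $\alpha=k+m-1$ and $B=km$}\label{sec3}
We begin with two matrices. Let $k<m\leq n$ and $D=m-1$. For symmetric $D\times D$ matrices $S$ and $T$, form the $(D+1)\times D$ message matrix
\begin{equation}\label{M}
M=\begin{pmatrix}S\\ \mathbf{0}\end{pmatrix}+\begin{pmatrix}\mathbf{0}\\ T\end{pmatrix},
\qquad\text{i.e.,}\qquad M(x,y)=S(x,y)+xT(x,y),
\end{equation}
where $\mathbf{0}$ is a single zero row. This is the message matrix of \cite{ZZ} with the largest possible overlap.

\begin{lemma}\label{weave2}
The map $(S,T)\mapsto M$ is a linear bijection from $\mathcal{S}_2(D)^2$ onto the space of polynomials with $\deg_x\leq D$ and $\deg_y<D$.
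\end{lemma}
\begin{proof}
By symmetry, $M(x,y)-M(y,x)=(x-y)T(x,y)$. So $M$ determines $T$ and then $S$. Both spaces have dimension $D(D+1)$.
\end{proof}

The messages of our code are the pairs $(S,T)$ for which the last $D-k$ columns of $M$ are zero, that is, $\deg_yM<k$. By Lemma \ref{weave2} they form a space of dimension $B=k(D+1)=km$. Node $i$ stores $(S(a_i,y),T(a_i,y))$, which lies in
$$V_i=\{(f,g)\in\mathcal{S}_1(D)^2:\ \deg(f+a_ig)<k\}.$$
Here $g$ and $f+a_ig$ can be chosen independently, so $\alpha=D+k=k+m-1$.

\begin{remark}
The overlap is what makes the zero columns cheap to verify. If $T$ is shifted down by $\mu$ rows, then $M$ has $D+\mu$ rows, and a column is known to be zero once it has passed the tests of $D+\mu$ nodes. The stacked blocks of \cite{RSK} have $\mu=D$, and \cite{ZZ} allows $1\leq\mu<D$. We take $\mu=1$, the smallest shift for which $S$ and $T$ can still be separated.
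\end{remark}

\begin{theorem}(Data reconstruction)\label{rec2}
Any $k$ nodes determine $(S,T)$.
\end{theorem}
\begin{proof}
If node $j$ stores $(f_j,g_j)$, then $M(x,a_j)=f_j(x)+xg_j(x)$ by symmetry. Since $\deg_yM<k$, any $k$ of these polynomials determine $M$. Now apply Lemma \ref{weave2}.
\end{proof}

\begin{theorem}(Conflict checking)\label{check2}
The code is $m$-checkable. If $m=k+1$, it is also $k$-checkable.
\end{theorem}
\begin{proof}
Let $(f_i,g_i)\in V_i$, $i\in A$, be pairwise consistent, where $|A|\geq D$. Every codeword satisfies
$$f_i(a_j)=f_j(a_i),\qquad g_i(a_j)=g_j(a_i),$$
so the given word satisfies these equations for all $i,j\in A$. By Lemma \ref{glue} there are $S,T\in\mathcal{S}_2(D)$ with $S(a_i,y)=f_i$ and $T(a_i,y)=g_i$ for $i\in A$. It remains to show that $M=S+xT$ has $\deg_yM<k$.

If $m=k+1$, then $D=k$ and this holds automatically. Otherwise assume $|A|\geq m=D+1$, and let $h(x)$ be the coefficient of $y^e$ in $M$ for some $e\geq k$. For $i\in A$, the polynomial $M(a_i,y)=f_i+a_ig_i$ has degree less than $k$ by the definition of $V_i$, so $h(a_i)=0$. As $\deg h\leq D<|A|$, we get $h=0$.
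\end{proof}

For example, $n=m=4$ and $k=2$ give $\alpha=5$ and $B=8$, so the dimension is $8/5>3/2$.

\begin{remark}
The content of node $i$ is equivalent to the pair $M(a_i,y)$, $M(x,a_i)$. After this change of basis, the code is the minimum bandwidth cooperative regenerating code of Wang and Zhang \cite{WZ} with $k$ helpers and $m-k$ newcomers. For $m=n$, these parameters were first attained by Shum and Hu \cite{SH}. What is new here is that the code is $m$-checkable and optimal for that property. The interweaved form gives the proof of the first fact, and it extends to the codes of the next section.
\end{remark}

\section{Trivariate codes with $B/\alpha=k(D+2)/(D+2k)$}\label{sec4}
As observed in \cite{AK}, a third variable forces one conflict to cause many others, which helps the decoder. We therefore extend the interweaving to symmetric tensors of order three. (Symmetric tensors were used to extend the product matrix code in a different way in \cite{DW}.) Let $k\leq D<n$. For $S_0,S_1,S_2\in\mathcal{S}_3(D)$, define
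\begin{equation}\label{F}
F(x,y,z)=S_0+(x+y)S_1+xyS_2 .
\end{equation}

\begin{lemma}\label{weave3}
The map $(S_0,S_1,S_2)\mapsto F$ is a linear bijection from $\mathcal{S}_3(D)^3$ onto the space of polynomials that are symmetric in $x,y$ and have $\deg_x,\deg_y\leq D$ and $\deg_z<D$.
\end{lemma}
\begin{proof}
Suppose $F=0$. Permuting the variables gives
$$\begin{pmatrix}1&x+y&xy\\1&y+z&yz\\1&x+z&xz\end{pmatrix}\begin{pmatrix}S_0\\S_1\\S_2\end{pmatrix}=0 .$$
The determinant is $\pm(x-y)(y-z)(x-z)\neq0$, so $S_0=S_1=S_2=0$. The two spaces have the same dimension, since $3\binom{D+2}{3}=D\binom{D+2}{2}$.
\end{proof}

The messages are the triples with $\deg_zF<k$, so $B=k\binom{D+2}{2}$. Node $i$ stores the three polynomials $S_e(a_i,y,z)$, $e=0,1,2$. Setting $x=a_i$ in (\ref{F}) shows that this triple lies in
$$V_i=\Big\{(f_0,f_1,f_2)\in\mathcal{S}_2(D)^3:\ \deg_z\big((f_0+a_if_1)+y(f_1+a_if_2)\big)<k\Big\}.$$
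The map $(f_0,f_1,f_2)\mapsto(f_0+a_if_1,\,f_1+a_if_2,\,f_2)$ is invertible. The condition above says that the first two components of the image form a message of Section \ref{sec3}, and it leaves the third free. Hence
\begin{equation}\label{par3}
\alpha=k(D+1)+\binom{D+1}{2}=\frac{(D+1)(D+2k)}{2},\qquad \frac{B}{\alpha}=\frac{k(D+2)}{D+2k}.
\end{equation}

\begin{theorem}(Data reconstruction)\label{rec3}
Any $k$ nodes determine $(S_0,S_1,S_2)$.
\end{theorem}
\begin{proof}
By symmetry node $j$ knows each $S_e(x,y,a_j)$, so it knows $F(x,y,a_j)$. Since $\deg_zF<k$, any $k$ nodes determine $F$. Now apply Lemma \ref{weave3}.
\end{proof}

Let node $i$ hold an arbitrary $(f_{i,0},f_{i,1},f_{i,2})\in V_i$. We say that nodes $i$ and $j$ \emph{match} if
\begin{equation}\label{match}
f_{i,e}(a_j,z)=f_{j,e}(a_i,z)\quad\text{for } e=0,1,2 .
\end{equation}
Every codeword satisfies (\ref{match}), so consistent nodes match.

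\begin{theorem}(Conflict checking)\label{check3}
\begin{enumerate}
\item[(a)] Suppose $|A|\geq D+1$, or $|A|\geq D=k$. If the nodes in $A$ match pairwise, then they agree with a unique codeword.
\item[(b)] If nodes $u$ and $v$ do not match, then at most $D-1$ other nodes match both of them.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Lemma \ref{glue} there are $S_0,S_1,S_2\in\mathcal{S}_3(D)$ with $S_e(a_i,y,z)=f_{i,e}$ for $i\in A$. Define $F$ by (\ref{F}). If $D=k$, then $\deg_zF<k$ holds automatically. Otherwise, let $h(x,y)$ be the coefficient of $z^r$ in $F$ for some $r\geq k$. The definition of $V_i$ gives $h(a_i,y)=0$ for all $i\in A$. Since $\deg_xh\leq D<|A|$, we get $h=0$. So $(S_0,S_1,S_2)$ is a message, and it is unique by Theorem \ref{rec3}.

(b) Choose $e$ such that $\delta(z)=f_{u,e}(a_v,z)-f_{v,e}(a_u,z)$ is nonzero, and drop $e$ from the notation. If $w$ matches both $u$ and $v$, then
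$$f_u(a_v,a_w)=f_u(a_w,a_v)=f_w(a_u,a_v)=f_w(a_v,a_u)=f_v(a_w,a_u)=f_v(a_u,a_w).$$
So $a_w$ is a root of $\delta$, which has degree at most $D-1$.
\end{proof}

\section{Polynomial-time decoding for $k+2t\leq n$}\label{sec5}
In this section we first solve a vertex cover problem and then derive the decoder from it. Let $N(v)$ be the set of neighbors of a vertex $v$. Following \cite{AK}, a graph is called a \emph{$t$-edge-neighborhood graph} if
$$|N(u)\cup N(v)|\geq t+1\quad\text{for every edge } uv .$$
Note that this union contains $u$ and $v$. The reduction from robust decoding to vertex cover in such graphs is the approach of \cite{AK}, where the latter problem is solved in quasipolynomial time.

\subsection{Vertex covers of $t$-edge-neighborhood graphs}\label{sec5a}
By a \emph{small cover} we mean a vertex cover that has size at most $t$ and is minimal under inclusion. We count small covers with a random ordering, as in Lubell's proof of Sperner's theorem \cite{Lubell}. We find them with a critical branching process, a device also used by Karger and Stein for minimum cuts \cite{KS}.

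\begin{theorem}\label{cover}
Let $0\leq t<n$, and let $G$ be a $t$-edge-neighborhood graph with $n$ vertices and $L\geq1$ edges.
\begin{enumerate}
\item[(a)] $G$ has at most $nL$ small covers.
\item[(b)] For every integer $\kappa\geq1$, a randomized algorithm running in time polynomial in $n$ and $\kappa$ outputs a list of small covers that contains all of them with probability at least $1-2^{-\kappa}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $s=n-t$ and write $(r)_j=r(r-1)\cdots(r-j+1)$, with $(r)_0=1$. In this proof a \emph{sequence} is a list $p=(w_1,\ldots,w_j)$ of $j\leq s$ distinct vertices, and $N(p)=N(w_1)\cup\cdots\cup N(w_j)$. The \emph{children} of $p$ are obtained by appending one vertex. Call $p$ \emph{open} if $N(p)$ is not a vertex cover. The empty sequence is open, and so is every prefix of an open sequence. Call $p$ \emph{terminal} if it is not open but is a child of an open sequence. We need two facts.

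First, $N(p)$ misses an edge $uv$ exactly when all the $w_i$ lie outside $N(u)\cup N(v)$. At most $n-t-1=s-1$ vertices lie outside this set. Therefore
\begin{equation}\label{open}
\#\{\text{open sequences of length } j\}\leq L\,(s-1)_j .
\end{equation}
In particular, no sequence of length $s$ is open.

Second, let $C$ be a small cover, and fix a set $I_C$ of $s$ vertices outside $C$. If $p$ consists of vertices of $I_C$, then $N(p)\subseteq C$, because $C$ is a cover. If moreover $p$ is not open, then $N(p)=C$, because $C$ is minimal. Hence
\begin{equation}\label{prefix}
\text{every ordering of $I_C$ has exactly one terminal prefix $p$, and $N(p)=C$.}
\end{equation}

(a) Give each sequence of length $j$ the weight $1/(s)_j$. A sequence of $j$ vertices of $I_C$ is a prefix of exactly this fraction of the orderings of $I_C$. So by (\ref{prefix}), the terminal sequences with $N(p)=C$ have total weight at least $1$. On the other hand, by (\ref{open}) and the identity $(s)_{j+1}=s\,(s-1)_j$, all terminal sequences together have weight at most
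$$\sum_{j=0}^{s-1}\frac{nL\,(s-1)_j}{(s)_{j+1}}=nL .$$
This proves (a).

(b) For $0\leq j<s$, mark each sequence of length $j+1$ independently with probability $1/(s-j)$. Call a sequence \emph{alive} if all its nonempty prefixes, including itself, are marked. A sequence of length $j$ is then alive with probability $1/(s)_j$.

One \emph{run} of the algorithm starts by exploring the empty sequence. To explore a sequence, it tosses the coins for the children of that sequence and treats each marked child $p$ as follows. If $p$ is open, it explores $p$. If not, it records $N(p)$, provided that $N(p)$ is a small cover. Thus coins are tossed only when they are needed, and the explored sequences are exactly those that are alive and open. By (\ref{open}), their number $X$ satisfies
\begin{equation}\label{EX}
\mathbb{E}[X]\leq\sum_{j=0}^{s-1}\frac{L\,(s-1)_j}{(s)_j}=L\sum_{j=0}^{s-1}\frac{s-j}{s}=\frac{L(s+1)}{2}.
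\end{equation}

Fix a small cover $C$, and let $Z_j$ be the number of alive sequences that consist of $j$ vertices of $I_C$. Then $Z_0=1$. Each such sequence has $s-j$ children within $I_C$. So, given the marks of all sequences of length at most $j$, the variable $Z_{j+1}$ is binomial with $(s-j)Z_j$ trials and success probability $1/(s-j)$. Its conditional mean is $Z_j$ and its conditional variance is at most $Z_j$. It follows that $\mathbb{E}[Z_j]=1$ and $\mathbb{E}[Z_{j+1}^2]\leq\mathbb{E}[Z_j^2]+1$. By the Cauchy--Schwarz inequality,
$$\Pr[Z_s>0]\geq\frac{\mathbb{E}[Z_s]^2}{\mathbb{E}[Z_s^2]}\geq\frac{1}{s+1}.$$
If $Z_s>0$, then some ordering of $I_C$ is alive. Its terminal prefix is a marked child of an explored sequence, so by (\ref{prefix}) the run records $C$.

Now abort a run if it tries to explore more than $L(s+1)^2$ sequences. By (\ref{EX}) and Markov's inequality, this happens with probability at most $1/(2s+2)$. So a run with this cutoff still records $C$ with probability at least $1/(2s+2)$. Make $(2s+2)(\kappa+\lceil3\log_2n\rceil)$ independent runs. A given $C$ is then missed with probability at most $2^{-\kappa}n^{-3}$, and by (a) there are at most $n^3$ small covers. Finally, each run explores $O(n^4)$ sequences, each of these has at most $n$ children, and each child is tested in $O(n^2)$ steps.\footnote{We count a coin of bias $1/r$, $r\leq n$, as one step. To use fair bits only, run the algorithm with $\kappa+1$ and approximate each coin with $O(\kappa+\log n)$ bits, so that the total error of approximation is at most $2^{-\kappa-1}$.}
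\end{proof}

\begin{remark}
The complement of $G$ is $s$-closed in the sense of Fox et al. \cite{Fox}, meaning that two vertices with at least $s$ common neighbors are adjacent. Such a graph has $O(3^{s/3}n^2)$ maximal cliques, and the exponential dependence on $s$ cannot be avoided \cite{Fox}. Theorem \ref{cover} shows that at most $n^3$ of these cliques have size $s$ or more.
\end{remark}

\subsection{Decoders for $0\leq b\leq t\leq(n-k)/2$}\label{sec5b}
We now apply Theorem \ref{cover} to the codes of Section \ref{sec4}.

\begin{theorem}(Robust decoding)\label{dec}
Let $0\leq b\leq t$, $k+2t\leq n\leq q$ and $D=\max\{k,n-t-b-1\}$. Then the code of Section \ref{sec4}, whose dimension is $k(D+2)/(D+2k)$, has a $(t,b)$-decoder with error $2^{-\kappa}$ that runs in time polynomial in $n$ and $\kappa$. Moreover, with probability at least $1-2^{-\kappa}$ its output equals a value that depends only on $G$.
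\end{theorem}

\begin{proof}
The decoder has two phases.

Phase 1: As long as the current graph has an edge $uv$ with $|N(u)\cup N(v)|\leq t$, delete the first such edge. The resulting graph $G^*$ is a $t$-edge-neighborhood graph.

Phase 2: If $G^*$ has no edges, return $E=\emptyset$. Otherwise list the small covers of $G^*$ by Theorem \ref{cover}. Return the lexicographically first set in the list, or $\bot$ if the list is empty.

The running time and the last assertion follow from Theorem \ref{cover}.

To prove soundness, let $G_0$ be the graph whose edges are the pairs of honest nodes that do not match. Such nodes are in conflict, so $G_0\subseteq G$. Since $k\leq n-2t\leq n-t-b$, we have $D\leq n-t-b$. By Theorem \ref{check3}(b), every edge $uv$ of $G_0$ satisfies
$$|N_{G_0}(u)\cup N_{G_0}(v)|\geq(n-b)-(D-1)\geq t+1 .$$
So while the current graph contains $G_0$, Phase 1 cannot delete an edge of $G_0$. Hence $G_0\subseteq G^*$, and any returned set $E$ is a vertex cover of $G_0$. The set $A$ of honest nodes outside $E$ therefore matches pairwise, and $|A|\geq n-t-b$. If $D=n-t-b-1$, then $|A|\geq D+1$. Otherwise $|A|\geq D=k$. In both cases Theorem \ref{check3}(a) shows that $A$ agrees with a unique codeword.

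To prove completeness, let $Y$ be the set of nodes that are liars or disagree with $c$, and suppose $|Y|\leq t$. Then $Y$ is a vertex cover of $G$, and hence of $G^*$. So $G^*$ has a small cover, and the decoder returns a set $E$ with probability at least $1-2^{-\kappa}$. At least $n-2t\geq k$ nodes lie outside $E\cup Y$. They belong to $A$ and agree with $c$, so the codeword determined by $A$ is $c$.
\end{proof}

\begin{remark}
When $b=t$ and $n=k+2t$, we have $D=k$ and the code consists of three independent symmetric trivariate polynomials. The proof works equally for a single one. The dimension is then $(k+2)/3$, as in \cite{AK}, and the gain lies in the running time alone. When $D>k\geq2$, the interweaving also raises the dimension at the same distance, and the dimension exceeds $(k+1)/2$ as soon as $D>2k$. For instance, this happens for decoding up to half the distance without liars, i.e., $b=0$ and $n=k+2t$, whenever $t\geq k+2$.
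\end{remark}

\begin{remark}
The case relevant to VSS with optimal resiliency is $n=3t+1$, $k=t+1$ and $b=t$. Theorem \ref{dec} makes the decoding step polynomial in this case, and parties who decode the same public graph with independent coins obtain the same answer except with probability $n2^{-\kappa}$. We do not reproduce the protocols of \cite{AK} or their security proofs here, so our claim concerns the decoding step only.
\end{remark}

\section{Nonexistence of linear $m$-checkable codes for $B/\alpha>km/(k+m-1)$}\label{sec6}
In this section $\mathcal{C}$ is an arbitrary $(n,k,\alpha,B)$ linear code over an arbitrary finite field. We first restate checkability in terms of parity checks, and then count the checks that fall within $k$ nodes.

\subsection{Parity checks on pairs of nodes}
For $A\subseteq[n]$, let $\mathcal{C}_A$ be the restriction of $\mathcal{C}$ to $A$, and let $P_A$ be the space of linear functionals on $\prod_{i\in A}V_i$ that vanish on $\mathcal{C}_A$. For $A'\subseteq A$ we regard $P_{A'}$ as a subspace of $P_A$.

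\begin{lemma}\label{checks}
\begin{enumerate}
\item[(a)] If $|A|\geq k$, then $\dim P_A=|A|\alpha-B$.
\item[(b)] If $\mathcal{C}$ is $m$-checkable and $|A|=m\geq2$, then $P_A=\sum_{\{i,j\}\subseteq A,\ i\neq j}P_{\{i,j\}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The restriction to $A$ is injective on $\mathcal{C}$, so $\dim\mathcal{C}_A=B$.

(b) The symbols $x_i$ and $x_j$ are consistent exactly when every functional in $P_{\{i,j\}}$ vanishes on them. So the pairwise consistent words on $A$ form the common kernel of $\sum P_{\{i,j\}}$. By assumption this kernel is $\mathcal{C}_A$. Taking annihilators gives (b).
\end{proof}

\subsection{The nonexistence result}
The averaging below is a linear-algebraic form of Shearer's inequality \cite{CGFS}.

\begin{theorem}\label{upper}
Let $k<m\leq n$. Every $m$-checkable $(n,k,\alpha,B)$ linear code satisfies
$$\frac{B}{\alpha}\leq\frac{km}{k+m-1}.$$
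\end{theorem}
\begin{proof}
Fix $A\subseteq[n]$ with $|A|=m$. By Lemma \ref{checks}, $P_A$ has a basis of $m\alpha-B$ functionals, each of which lies in some $P_{\{i,j\}}$. Assign one such pair $\{i,j\}$ to each basis element.

Let $K\subseteq A$ with $|K|=k$. The basis elements whose pairs lie in $K$ are linearly independent elements of $P_K$, so there are at most $k\alpha-B$ of them. If $K$ is chosen uniformly at random, it contains a given pair with probability $\frac{k(k-1)}{m(m-1)}$. Taking expectations,
$$\frac{k(k-1)}{m(m-1)}\,(m\alpha-B)\leq k\alpha-B .$$
Multiply by $m(m-1)$ and use $m(m-1)-k(k-1)=(m-k)(m+k-1)$. This gives
$$(m-k)(m+k-1)B\leq km(m-k)\alpha ,$$
and the theorem follows because $m>k$.
\end{proof}

\begin{corollary}\label{exact}
Let $q\geq n$. The largest dimension of an $m$-checkable linear code over $\mathbb{F}_q$ with parameters $n$ and $k$ is $km/(k+m-1)$ for $k<m\leq n$, and it is $(k+1)/2$ for $m=k$. In particular, a linear conflict checkable code of dimension at least $k-\varepsilon$ exists if and only if
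$$k(k-1)\leq\varepsilon(n+k-1).$$
\end{corollary}
\begin{proof}
For $m>k$, combine Theorems \ref{rec2}, \ref{check2} and \ref{upper}. A $k$-checkable code is $(k+1)$-checkable, so its dimension is at most $(k+1)/2$, and Theorem \ref{check2} attains this value. The last statement is the case $m=n$, written as in (\ref{opt}).
\end{proof}

The case $m=k$ agrees with the value in \cite{AK}. At the other end, if $m=n$ and $k/n\to R>0$, then the best linear codes have only a fraction $1/(1+R)$ of the dimension of the nonlinear codes of \cite{AK}.

\section{Conclusions}\label{sec7}
The interweaving that \cite{ZZ} introduced for cooperative repair also describes optimal linear conflict checkable codes. Their dimension is $kn/(n+k-1)$, which tells exactly when an almost-MDS conflict checkable code has to be nonlinear. A trivariate version of the construction can be robustly decoded up to half the distance in randomized polynomial time. Two questions are not settled here. We do not know whether the algorithm of Theorem \ref{cover} can be made deterministic while remaining polynomial. Also, our polynomial-time decoder applies to the codes of Section \ref{sec4}, and we do not know whether codes with the optimal dimension of Corollary \ref{exact}, for $m=n-t-b$, can have one.

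\appendices
\section{Proof of Lemma~\ref{glue}}\label{appA}
\begin{proof}
For $(i_1,\ldots,i_\ell)\in A^\ell$, put
$$\sigma(i_1,\ldots,i_\ell)=f_{i_1}(a_{i_2},\ldots,a_{i_\ell}).$$
This value does not change when $i_2,\ldots,i_\ell$ are permuted, because $f_{i_1}$ is symmetric. By hypothesis it does not change when $i_1$ and $i_2$ are exchanged. So $\sigma$ is a symmetric function on $A^\ell$.

Choose $A_0\subseteq A$ with $|A_0|=D$. Let $S$ be the unique polynomial of degree less than $D$ in each variable with $S(a_{i_1},\ldots,a_{i_\ell})=\sigma(i_1,\ldots,i_\ell)$ on $A_0^\ell$. By uniqueness, $S$ is symmetric and $S(a_i,\cdot)=f_i$ for $i\in A_0$. Now let $i\in A$ be arbitrary. For all $i_2,\ldots,i_\ell\in A_0$,
$$S(a_i,a_{i_2},a_{i_3},\ldots)=S(a_{i_2},a_i,a_{i_3},\ldots)=f_{i_2}(a_i,a_{i_3},\ldots)=f_i(a_{i_2},a_{i_3},\ldots).$$
Thus $S(a_i,\cdot)$ and $f_i$ agree on a grid with $D$ points in each direction. Both have degree less than $D$ in each variable, so they are equal.
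\end{proof}

\begin{thebibliography}{99}
\bibitem{BGW} M. Ben-Or, S. Goldwasser, and A. Wigderson, ``Completeness theorems for non-cryptographic fault-tolerant distributed computation,'' in \emph{Proc. STOC}, 1988.
\bibitem{AK} B. Applebaum and E. Kachlon, ``Conflict checkable and decodable codes and their applications,'' in \emph{Proc. SODA}, 2024. Full version: Cryptology ePrint Archive 2023/627 and ECCC TR23-062.
\bibitem{AKP} B. Applebaum, E. Kachlon, and A. Patra, ``The resiliency of MPC with low interaction: The benefit of making errors,'' in \emph{Proc. TCC}, 2020.
\bibitem{ZZ} Y. Zhang and Z. Zhang, ``Scalar MSCR codes via the product matrix construction,'' arXiv preprint, Oct. 2018.
\bibitem{RSK} K. V. Rashmi, N. B. Shah, and P. V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 8, 2011.
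\bibitem{WZ} A. Wang and Z. Zhang, ``Exact cooperative regenerating codes with minimum-repair-bandwidth for distributed storage,'' in \emph{Proc. IEEE INFOCOM}, 2013. arXiv:1207.0879.
\bibitem{SH} K. W. Shum and Y. Hu, ``Exact minimum-repair-bandwidth cooperative regenerating codes for distributed storage systems,'' in \emph{Proc. IEEE ISIT}, 2011.
\bibitem{DW} I. Duursma and H.-P. Wang, ``Multilinear algebra for minimum storage regenerating codes,'' arXiv:2006.16998, 2020.
\bibitem{Lubell} D. Lubell, ``A short proof of Sperner's lemma,'' \emph{J. Combin. Theory}, vol. 1, 1966.
\bibitem{KS} D. R. Karger and C. Stein, ``A new approach to the minimum cut problem,'' \emph{J. ACM}, vol. 43, no. 4, 1996.
\bibitem{Fox} J. Fox, T. Roughgarden, C. Seshadhri, F. Wei, and N. Wein, ``Finding cliques in social networks: A new distribution-free model,'' arXiv:1804.07431, 2018.
\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{J. Combin. Theory Ser. A}, vol. 43, 1986.
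\end{thebibliography}

\end{document}
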